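# Continuum energy eigenstates from an infinite factorization chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schrödinger's factorization method was extended to the continuum by Freericks and Mathews, who factorize anew at each energy and solve six problems with confluent hypergeometric functions. In this work, we show that one factorization chain, built below the spectrum from real nonsingular superpotentials, gives the continuum states of any potential made of a short-range part and a Coulomb-like tail. No special functions are needed. The outgoing state, with its normalization and phase, is an infinite product of the raising operators of the chain. For factorization energies $-\kappa_n^2$, the product converges to this state at every positive energy, for all such potentials, if and only if $\sum 1/\kappa_n=\infty$. The mechanism is an exact sum rule, which shows that the chain removes the whole potential. The sum rule also gives computable error bounds, and mean-square convergence for every square-integrable potential.

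## 1. Introduction

The continuum states of a one-dimensional or radial Hamiltonian are normally found one energy at a time. One either integrates the Schrödinger equation or recognizes it as the equation of a special function. The second route is open only for special families of potentials [1,2].

For bound states, the factorization method [3–6] offers a third route, in which one chain of auxiliary Hamiltonians yields all of the levels. A chain also gives the continuum states if it reaches the free particle in finitely many steps. This happens for the Bargmann potentials, which are used to fit phase shifts [7], but not in general. Freericks and Mathews [8] treated the continuum by a "single-shot" factorization at the energy of interest, later applied to bound states as well [9]. Their superpotential contains a confluent hypergeometric function, which restricts the potentials that can be handled. Among their examples, they found a continuum chain only for the one-dimensional free particle, because otherwise the nodes of successive states do not match.

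Infinite chains have mostly been studied through continued fractions. Steed's method [10] uses such fractions for the pure Coulomb problem. The work closest to ours is that of Comtet and Tourigny [11]. For general diffusion operators, they expand the logarithmic derivative of a solution in a Stieltjes fraction generated by a chain of Riccati equations at one energy. The truncations of that fraction are real at real energies, so they cannot converge to the complex logarithmic derivative of an outgoing wave. On the spectrum, the theory of orthogonal polynomials gives averaged limits [12], and pointwise limits under Szegő and Dini conditions on the spectral density [13]. Square-summable recurrence coefficients alone do not guarantee pointwise limits [14].

We keep all factorization energies below the spectrum, so that no nodes occur, and show that the chain reaches the free particle after infinitely many steps. This gives an exact sum rule, Eq. (11), and a product formula for the continuum states, Eq. (20), with error bounds in Eqs. (21) and (22). The hypotheses concern only the decay of the potential. To the best of our knowledge, these results are new.

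Several ingredients are borrowed. The identity for a single link underlies the commutation proofs of Lieb–Thirring inequalities by Schmincke [15], by Benguria and Loss [16], and, on the half-line, by Exner, Laptev and Usman [17]. Determining a potential from values of its Weyl function along a sequence of energies is the subject of Ref. [18]. Our weighted estimates are a discrete analog of Kato's smoothing argument for the Korteweg–de Vries equation [19].

## 2. Heuristic example of the method for the centrifugal barrier

We use units with $\hbar^2/2M=1$, and write $x$ for a Cartesian or radial coordinate. A factorization chain consists of real superpotentials $W_n$, ladder operators $A_n=d/dx+W_n$ and $A_n^\dagger=-d/dx+W_n$, and Hamiltonians $H_n=-d^2/dx^2+V_n$, with $V_0=V$. They satisfy $H_n=A_n^\dagger A_n-\kappa_n^2$ and $H_{n+1}=A_nA_n^\dagger-\kappa_n^2$, or

$$
V_n=W_n^2-W_n'-\kappa_n^2,\qquad V_{n+1}=W_n^2+W_n'-\kappa_n^2. \tag{1}
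$$

Every link can be written down for $V=2/x^2$, the free particle in three dimensions with $l=1$. For any positive $\kappa_n$, put

$$
x_n=x+\sum_{j<n}\frac1{\kappa_j},\qquad V_n=\frac{2}{x_n^2},\qquad W_n=\kappa_n+\frac1{x_n}-\frac1{x_{n+1}}. \tag{2}
$$

With $s=1/x_n$ and $t=1/x_{n+1}$, we have $\kappa_n(s-t)=st$. Hence $W_n^2-\kappa_n^2=s^2+t^2$ and $W_n'=t^2-s^2$, which verifies Eq. (1). The outgoing states at energy $k^2$ satisfy

$$
f_n=e^{ikx}\Big(1+\frac{i}{kx_n}\Big),\qquad A_n^\dagger f_{n+1}=(\kappa_n-ik)f_n. \tag{3}
$$

Each link moves the barrier a distance $1/\kappa_n$ to the left. If $\sum1/\kappa_n=\infty$, the barrier leaves altogether and $f_n$ tends to a plane wave. The raising operators then rebuild $f_0$ from that plane wave. If the sum is finite, part of the barrier remains.

We can also measure how much each link removes. Define

$$
P_\kappa(c)=\tfrac43(c-\kappa)^2(c+2\kappa). \tag{4}
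$$

Then $P_{\kappa_n}(W_n)=\tfrac43(s^3-t^3)=\int_x^\infty(V_n^2-V_{n+1}^2)$. A general potential changes shape along the chain, but we shall see that this bookkeeping survives.

## 3. Development of the General Chain

Let $V$ be real and square integrable on $J=[x_0,\infty)$. Nothing is assumed to the left of $x_0$, so a singular origin or a wall is allowed there. We write $\|\cdot\|$ for the norm of $L^2(J)$, and $H^1$ for the functions in $L^2(J)$ whose derivative is in $L^2(J)$. Such functions are continuous and vanish at infinity. We choose $\kappa_*$ and the $\kappa_n$ so that

$$
\|V\|^2<\tfrac{16}{3}\kappa_*^3,\qquad \kappa_n\ge\kappa_*. \tag{5}
$$

This is always possible, and does not restrict the strength of $V$.

Consider one link, $V=W^2-W'-\kappa^2$ and $\widetilde V=W^2+W'-\kappa^2$. Since $P_\kappa'(c)=4(c^2-\kappa^2)$, we have $V^2-\widetilde V^2=-[P_\kappa(W)]'$. Thus

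$$
P_\kappa(W(x))+\int_x^y\widetilde V^2=P_\kappa(W(y))+\int_x^yV^2. \tag{6}
$$

Fix $0\le\Lambda<\tfrac{16}3\kappa^3$. We make two observations.

First, $P_\kappa$ is nonnegative on $[-\kappa,\infty)$ and equals $\tfrac{16}3\kappa^3$ at $-\kappa$ and $2\kappa$. So $K=\{c>-\kappa: P_\kappa(c)\le\Lambda\}$ is a compact subinterval of $(-\kappa,2\kappa)$. A continuous $W$ that starts in $K$ and obeys $P_\kappa(W)\le\Lambda$ cannot leave $K$.

Second, suppose that $W$ stays in $K$ and that $\|V\|^2,\|\widetilde V\|^2\le\Lambda$. Then the identities

$$
2W'=\widetilde V-V,\qquad 2(W+\kappa)(W-\kappa)=\widetilde V+V
$$

bound $W-\kappa$ in $H^1$ by a constant that depends only on $\kappa$ and $\Lambda$.

We now show that if $\|V\|^2\le\Lambda$, there is exactly one superpotential with $W-\kappa\in H^1$. The difference $h$ of two such functions obeys $h'=(W+W^*)h$. It would grow exponentially unless $h=0$, which proves uniqueness.

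If $V$ vanishes beyond $R$, set $W=\kappa$ there and integrate the Riccati equation to the left. Equation (6) with $y=R$ keeps $W$ in $K$, so $W$ exists on all of $J$, and $\|\widetilde V\|^2\le\Lambda$.

For general $V$, cut the potential off at $R$ and let $R\to\infty$. By the second observation, a subsequence of the functions $W-\kappa$ converges weakly in $H^1$ and locally uniformly. The limiting $W$ lies in $K$ and solves the Riccati equation for $V$. Letting $y\to\infty$ in Eq. (6) gives

$$
\int_x^\infty V^2=P_\kappa(W(x))+\int_x^\infty\widetilde V^2,\qquad P_\kappa(W)\ge\tfrac43\kappa(W-\kappa)^2. \tag{7}
$$

The same compactness argument, together with uniqueness, shows that a link is *weakly continuous*. If $V^j\to V$ weakly and $\|V^j\|^2\le\Lambda$, then $W^j\to W$ locally uniformly and $\widetilde V^j\to\widetilde V$ weakly.

A link can also be *reversed*. Let $\widetilde V$ and $c>-\kappa$ be given, with $P_\kappa(c)+\|\widetilde V\|^2\le\Lambda$. Integrate $W'=\kappa^2+\widetilde V-W^2$ to the right from $W(x_0)=c$, and put $V=\widetilde V-2W'$. Equation (6) with $x=x_0$ keeps $W$ in $K$ and gives $\|V\|^2\le\Lambda$. Hence $W-\kappa\in H^1$, so $W$ is the superpotential of $V$, and $\|V\|^2=P_\kappa(c)+\|\widetilde V\|^2$.

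Since $\|\widetilde V\|\le\|V\|$, the forward construction can be repeated indefinitely under Eq. (5). We therefore have a unique chain with $W_n-\kappa_n\in H^1$. Its superpotentials are real and bounded on $J$, and $\int_x^\infty V_n^2$ is nonincreasing in $n$ for every $x$.

The function $u_n=\exp(-\int W_n)$ is the decaying solution of $H_nu=-\kappa_n^2u$. When all $\kappa_n$ are equal, we may take

$$
u_{n+1}(x)=\frac1{u_n(x)}\int_x^\infty u_n^2,
$$

because this function decays and satisfies $A_n^\dagger u_{n+1}=u_n$. One solution at one negative energy then gives the whole chain by quadratures.

## 4. Details of the Chain: An Exact Sum Rule

From now on, unless stated otherwise, we assume that

$$
\sum_{n=0}^\infty\frac1{\kappa_n}=\infty. \tag{8}
$$

Put $c_n=W_n(x_0)$. Adding Eq. (7) over the links gives $\sum P_{\kappa_n}(c_n)\le\|V\|^2$. We must show that nothing is left over.

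The first step is to show that the $c_n$ determine $V$. Let $V$ and $\widehat V$ both obey Eq. (5) and have the same $c_n$. Choose $\mu<\kappa_*$ so that both squared norms are less than $\tfrac{16}3\mu^3$. Section 3 with $\kappa=\mu$ writes each $H_n$ as $A^\dagger A-\mu^2$. Its spectrum on $J$, with a Dirichlet condition at $x_0$, therefore lies in $[-\mu^2,\infty)$.

For $E$ in $\Omega=\mathbb C\setminus[-\mu^2,\infty)$, let $\psi_n$ be the square-integrable solution of $H_n\psi_n=E\psi_n$, and put $w_n(E)=-\psi_n'(x_0)/\psi_n(x_0)$. Then $-w_n$ is the Weyl function. We use two standard facts about it [20, Chap. 9]. It is analytic in $\Omega$ and maps the upper half-plane into itself. It also determines the potential almost everywhere (the Borg–Marchenko theorem).

We have $w_n(-\kappa_n^2)=c_n$. Since $\psi_n\in H^1$ and $W_n$ is bounded, we may take $\psi_{n+1}=A_n\psi_n$ for nonreal $E$. The relation $A_n^\dagger\psi_{n+1}=(E+\kappa_n^2)\psi_n$ becomes

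$$
w_n=c_n-\frac{E+\kappa_n^2}{c_n+w_{n+1}}. \tag{9}
$$

The function $S_n=(c_n-w_n)/(E+\kappa_n^2)$ is analytic in $\Omega$, and it equals $1/(c_n+w_{n+1})$. Subtracting the corresponding equations for $\widehat V$ gives

$$
w_n-\widehat w_n=(E+\kappa_n^2)\,S_n\widehat S_n\,(w_{n+1}-\widehat w_{n+1}). \tag{10}
$$

By iteration, $w_0-\widehat w_0$ vanishes at every $-\kappa_n^2$, with repeated values counted as multiple zeros.

Fix $\mu<\mu_1<\kappa_*$, and put $E=-z^2$ with $\operatorname{Re}z>\mu_1$. For $E'\ge-\mu^2$, we have

$$
|E'-E|=|z-\sqrt{-E'}|\,|z+\sqrt{-E'}|\ge(\mu_1-\mu)^2.
$$

The Herglotz representation of the Weyl function then gives $|w_0|,|\widehat w_0|\le C|z|^4$. So $z^{-4}(w_0-\widehat w_0)$ is bounded and analytic in this half-plane, and it vanishes at the points $\kappa_n$. Unless it is identically zero, these zeros satisfy the Blaschke condition

$$
\sum_n\frac{\kappa_n-\mu_1}{1+(\kappa_n-\mu_1)^2}<\infty,
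$$

which contradicts Eq. (8). Hence $w_0=\widehat w_0$, and $V=\widehat V$.

The second step is to construct a potential from the numbers. Take any $c_n>-\kappa_n$ with $\Lambda=\sum P_{\kappa_n}(c_n)<\tfrac{16}3\kappa_*^3$. Set the $N$th potential equal to zero, and reverse $N$ links using $c_{N-1},\dots,c_0$. The result has squared norm at most $\Lambda$, and its first $N$ superpotentials take the prescribed values at $x_0$.

Now let $N\to\infty$ along a weakly convergent subsequence. By weak continuity, the limit $V^\infty$ has $W_n(x_0)=c_n$ for every $n$, and $\|V^\infty\|^2\le\Lambda$. If the $c_n$ came from $V$, the first step gives $V^\infty=V$. This is the missing inequality $\|V\|^2\le\sum P_{\kappa_n}(c_n)$.

The argument applies with any $x\ge x_0$ in place of $x_0$. We have thus proved that, *under Eqs. (5) and (8),*

$$
\boxed{\;\int_x^\infty V^2=\frac43\sum_{n=0}^\infty\big(W_n(x)-\kappa_n\big)^2\big(W_n(x)+2\kappa_n\big).\;} \tag{11}
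$$

*Moreover, $V\mapsto(W_n(x_0))_{n\ge0}$ is a bijection from the potentials with $\|V\|^2<\tfrac{16}3\kappa_*^3$ onto the sequences with $c_n>-\kappa_n$ and $\sum P_{\kappa_n}(c_n)<\tfrac{16}3\kappa_*^3$.*

In particular, the remainder after $N$ links is known exactly and tends to zero:

$$
\Delta_N(x)\equiv\int_x^\infty V_N^2=\int_x^\infty V^2-\sum_{n<N}P_{\kappa_n}(W_n(x))\longrightarrow0. \tag{12}
$$

## 5. Tails of the Auxiliary Potentials

Equation (12) alone does not control scattering at a given energy, because a weak potential can act over a long distance. We need a bound on the tails that is uniform along the chain.

Assume that, for large $x$, $V=V_s+V_l$ with both parts real and $V_l$ locally absolutely continuous. Assume also that

$$
\sum_{j\ge j_0}d_j<\infty,\quad d_j=2^{j/2}\|V_s\|_{L^2(2^j,2^{j+1})},\qquad V_l\to0,\qquad \int^\infty x^2V_l'^2\,dx<\infty. \tag{13}
$$

The condition on $V_s$ defines the Agmon–Hörmander space [21]. It holds, for example, if $|V_s|\le C/(x\ln^{1+\epsilon}x)$. The condition on $V_l$ admits all tails $x^{-\alpha}$ with $\alpha>1/2$, including the Coulomb tail. By Hardy's inequality, $V_l$ is square integrable at infinity.

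Choose $X=2^{j_0}\ge x_0$ so large that the integrals of $V^2$, $V_l^2$, and $x^2V_l'^2$ over $[X,\infty)$ are each at most $\kappa_*^3/8$. On this interval, let $U_n$ and $Y_n$ be the potentials and superpotentials of the chain that starts from $U_0=V_l$, with the same $\kappa_n$. Put $D_n=V_n-U_n$. Equation (7) gives

$$
W_n\ge\kappa_n/2,\qquad Y_n\ge\kappa_n/2\qquad\text{on }[X,\infty).
$$

We use one elementary estimate twice. If $g\in H^1$ and $F=qg-g'$, where $q\ge\kappa$ is bounded, then $g(x)=\int_x^\infty\exp(-\int_x^yq)F(y)\,dy$. The Schwarz inequality gives

$$
g(x)^2\le\frac1{2\kappa}\int_x^\infty F^2. \tag{14}
$$

We begin with the long-range part. Suppose that $U_n\in H^1$ and $\int_X^\infty x^2U_n'^2\le\kappa_*^3/8$, as is true for $n=0$. Then $g=Y_n'=Y_n^2-\kappa_n^2-U_n$ lies in $H^1$, and so does $U_{n+1}=U_n+2g$. Differentiating Eq. (1) gives

$$
U_n'=2Y_ng-g',\qquad U_{n+1}'=2Y_ng+g'.
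$$

By Eq. (14), $x|Y_n'|\le\kappa_n/4$, and $xg\to0$ at infinity. Multiply $U_n'^2-U_{n+1}'^2=-4Y_n(g^2)'$ by $x^2$ and integrate by parts. We find

$$
\int_X^\infty x^2\big(U_n'^2-U_{n+1}'^2\big)=4x^2Y_ng^2\big|_{x=X}+4\int_X^\infty x\,(2Y_n+xY_n')\,g^2\ge0. \tag{15}
$$

The supposition therefore holds for all $n$, and so does the bound $x|Y_n'|\le\kappa_n/4$.

For the short-range part, put $h=W_n-Y_n$. Equation (1) gives

$$
D_n=(W_n+Y_n)h-h',\qquad D_{n+1}=(W_n+Y_n)h+h'.
$$

Since $W_n+Y_n=2Y_n+h$, it follows that

$$
D_n^2-D_{n+1}^2=-(\Gamma h^2)'+4Y_n'h^2,\qquad \Gamma=\tfrac43(W_n+2Y_n)\ge2\kappa_n.
$$

Let $\omega>0$ be a weight with $\omega'\ge\omega/(2x)$ and $\int_X^\infty\omega D_n^2<\infty$. Since $\omega$ increases, Eq. (14) shows that $\omega h^2\to0$ at infinity. Also $\omega'\Gamma\ge\omega\kappa_n/x\ge4\omega|Y_n'|$. Hence

$$
\int_X^\infty\omega\big(D_n^2-D_{n+1}^2\big)=\omega\Gamma h^2\big|_{x=X}+\int_X^\infty(\omega'\Gamma+4\omega Y_n')\,h^2\ge0. \tag{16}
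$$

We apply this repeatedly with $\omega_m=\min\{(x/2^m)^2,(x/2^m)^{1/2}\}$, where $m\ge j_0$. Since $\omega_m\ge1$ for $x\ge2^m$, we obtain

$$
\Big(\int_{2^m}^{2^{m+1}}|D_n|\Big)^2\le2^m\int_X^\infty\omega_mD_n^2\le2^m\int_X^\infty\omega_mV_s^2\le4\sum_j2^{-|j-m|/2}d_j^2.
$$

Thus $\int_{2^m}^{2^{m+1}}|D_n|\le2\sum_j2^{-|j-m|/4}d_j$. This bound is independent of $n$ and summable in $m$.

Equation (15) gives $\int_R^\infty|U_n'|\le(\kappa_*^3/8R)^{1/2}$, and Eq. (7) gives $\int_R^\infty U_n^2\le\int_R^\infty V_l^2$. Together, these three bounds show that

$$
\varepsilon(R)\equiv\sup_n\int_R^\infty\big(|D_n|+|U_n'|+U_n^2\big)\longrightarrow0\qquad\text{as }R\to\infty. \tag{17}
$$

## 6. The Continuum States

Fix $k>0$, and let $\theta$ be any real primitive of $k-V/(2k)$. This is the stationary form of Dollard's phase [22]. Define

$$
\theta_n(x)=\theta(x)-\frac1k\sum_{j<n}\big(W_j(x)-\kappa_j\big).
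$$

Then $\theta_n'=k-V_n/(2k)$, and $\theta_n-\theta\to0$ at infinity. For a solution $f$, write $\mathbf f=(f,f')^T$, and put $\mathbf e=(1,ik)^T$. Below, $C$ is independent of $n$ and $R$, and is uniform for $k$ in compact subsets of $(0,\infty)$.

We first construct the outgoing state of $H_n$ by the usual WKB substitution. Take $R\ge X$ with $\varepsilon(R)\le\min(1,k^2/2)$, and note that $|U_n|\le\varepsilon(R)$ on $[R,\infty)$. There we put $p=(k^2-U_n)^{1/2}$. Since $|p-\theta_n'|\le C(U_n^2+|D_n|)$, the function $p$ has a primitive $\phi$ with $\phi-\theta_n\to0$ and $|\phi-\theta_n|\le C\varepsilon(R)$. Write

$$
f=\sqrt{k/p}\,\big(ae^{i\phi}+be^{-i\phi}\big),\qquad f'=i\sqrt{kp}\,\big(ae^{i\phi}-be^{-i\phi}\big).
$$

The equation $H_nf=k^2f$ becomes

$$
\begin{aligned}
a'&=\frac{p'}{2p}\,be^{-2i\phi}+\frac{D_n}{2ip}\big(a+be^{-2i\phi}\big),\\
b'&=\frac{p'}{2p}\,ae^{2i\phi}-\frac{D_n}{2ip}\big(ae^{2i\phi}+b\big).
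\end{aligned} \tag{18}
$$

The coefficients have $L^1$ norm at most $C\varepsilon(R)$. So there is exactly one solution with $(a,b)\to(1,0)$, and Gronwall's inequality gives $|a-1|+|b|\le C\varepsilon(R)$. We conclude that $H_n$ has a unique solution $f_n$ with $e^{-i\theta}\mathbf f_n\to\mathbf e$ at infinity, and that

$$
\big|e^{-i\theta_n(R)}\mathbf f_n(R)-\mathbf e\big|\le C\varepsilon(R).
$$

The state we seek is $f=f_0$.

Next we let $n$ grow. Equation (12) implies $\int_{x_0}^R|V_n|\to0$. For $x\le R$, the transfer matrix of $H_n$ from $R$ to $x$ therefore tends to the free one, whose norm is bounded independently of $R$. Also $\theta_n(R)-\theta_n(x)\to k(R-x)$. Hence

$$
\limsup_{n\to\infty}\big|e^{-i\theta_n(x)}\mathbf f_n(x)-\mathbf e\big|\le C\varepsilon(R).
$$

Letting $R\to\infty$ shows that the left side is zero.

The Wronskian of $f_N$ and $\bar f_N$ has modulus $2k$. Thus, if at the point $x$ we expand

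$$
e^{i\theta_N}\mathbf e=\alpha_N\mathbf f_N+\beta_N\bar{\mathbf f}_N,
$$

Cramer's rule gives $\alpha_N\to1$ and $\beta_N\to0$.

It remains to climb back up the chain. On solutions of $H_{n+1}\psi=k^2\psi$, the raising operator $A_n^\dagger$ acts on $(\psi,\psi')^T$ as the real matrix

$$
B_n=\begin{pmatrix}W_n&-1\\ k^2+\kappa_n^2-W_n^2&W_n\end{pmatrix}.
$$

At infinity, $B_n\mathbf e\to(\kappa_n-ik)\mathbf e$. Uniqueness of the outgoing state gives $B_n\mathbf f_{n+1}=(\kappa_n-ik)\mathbf f_n$. This relation and its complex conjugate yield the exact identity

$$
e^{i\theta_N}\,\frac{B_0B_1\cdots B_{N-1}}{\prod_{n<N}(\kappa_n-ik)}\,\mathbf e
=\alpha_N\mathbf f+\beta_N\Big(\prod_{n<N}\frac{\kappa_n+ik}{\kappa_n-ik}\Big)\bar{\mathbf f}. \tag{19}
$$

The last product has modulus one, so the error is not amplified along the chain.

This proves our main result. *Let $V\in L^2(J)$ be real and satisfy Eq. (13), and let the $\kappa_n$ satisfy Eqs. (5) and (8). Then, for every $k>0$ and $x\ge x_0$,*

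$$
\boxed{\;\begin{pmatrix}f\\ f'\end{pmatrix}
=e^{i\theta}\lim_{N\to\infty}\prod_{n=0}^{N-1}\left[\frac{e^{-i(W_n-\kappa_n)/k}}{\kappa_n-ik}
\begin{pmatrix}W_n&-1\\ k^2+\kappa_n^2-W_n^2&W_n\end{pmatrix}\right]\begin{pmatrix}1\\ ik\end{pmatrix}.\;} \tag{20}
$$

*Here $n$ increases from left to right, and the convergence is locally uniform in $x$ and $k$.* The $W_n$ do not depend on $k$, so one chain serves for the entire continuum.

The condition in Eq. (8) is also necessary if the formula is to hold for all such potentials. Suppose that $\sum1/\kappa_n<\infty$, and take $V=2/x^2$ with $x_0$ large enough for Eq. (5). Equation (19) still holds, and Eq. (3) gives

$$
|\beta_N|=\frac{|f_N'-ikf_N|}{2k}=\frac1{2k^2x_N^2}.
$$

This has a nonzero limit. Since $\mathbf f$ and $\bar{\mathbf f}$ are independent, Eq. (20) then fails at every energy.

## 7. Short-Range Potentials

When $V_l=0$, choose $\theta=kx+\frac1{2k}\int_x^\infty V$. Then $f\sim e^{ikx}$ is the Jost solution, and $\theta_N=kx+\frac1{2k}\int_x^\infty V_N$. Equations (12) and (17) give $\int_x^\infty|V_N|\to0$, so we may replace $e^{i\theta_N}$ by $e^{ikx}$. Let $f^{(N)}$ be the first component of the left side of Eq. (19) after this replacement, and redefine $\alpha_N$ and $\beta_N$ accordingly.

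These two coefficients are the limits at infinity of the solution of Eq. (18) that starts from $(1,0)$ at $x$, with $p=k$, $\phi(y)=ky$, and $D_N=V_N$. Since $|a'|+|b'|\le k^{-1}|V_N|(|a|+|b|)$, we have

$$
|\alpha_N-1|+|\beta_N|\le\exp\Big(\frac1k\int_x^\infty|V_N|\Big)-1.
$$

Suppose now that $Q=\int_x^\infty(y-x)^2V(y)^2\,dy$ is finite. The same moment of $V_N$ equals $2\int_x^\infty(y-x)\Delta_N(y)\,dy$, and so is at most $Q$. The Schwarz inequality with the weight $L^2+(y-x)^2$ gives

$$
\Big(\int_x^\infty|V_N|\Big)^2\le\frac{\pi}{2L}\big(L^2\Delta_N+Q\big).
$$

Minimizing over $L>0$ and using Eq. (19), we obtain

$$
\left|\frac{f^{(N)}(x)}{f(x)}-1\right|\le\exp\!\left(\frac{(\pi^2Q\,\Delta_N)^{1/4}}{k}\right)-1. \tag{21}
$$

By Eq. (12), the right side requires only two integrals of $V$ and the $N$ numbers $W_n(x)$ already used in $f^{(N)}$.

## 8. Square-Integrable Potentials

We now drop Eq. (13) and assume only Eqs. (5) and (8). Fix $x$, and use it in place of $x_0$ in Eq. (9). The logarithmic derivative of the outgoing state is $-w$, where $w=w_0(k^2+i0)$ exists for almost every $k$. Let $w^{(N)}$ be the continued fraction obtained from Eq. (9) at $E=k^2$ by replacing $w_N$ with its free value $-ik$.

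At $E=k^2$, each step of Eq. (9) is a real Möbius map, and such maps preserve $|(z_1-z_2)/(z_1-\bar z_2)|$. Hence

$$
\left|\frac{w^{(N)}-w}{w^{(N)}-\bar w}\right|=|r(k)|,\qquad r=\frac{w_N+ik}{w_N-ik}.
$$

For a potential $U\in C_0^\infty(x,\infty)$ in place of $V_N$, the quantity $|r|^2$ is the reflection probability. If $-\nu_j^2$ are the bound-state energies of $U$ on the line, the trace formula of Zakharov and Faddeev [23] states that

$$
\int_0^\infty k^2\ln\frac1{1-|r|^2}\,dk+\frac{2\pi}3\sum_j\nu_j^3=\frac\pi8\int U^2.
$$

In particular, $\int_0^\infty k^2|r|^2dk\le\frac\pi8\int U^2$.

We pass to $V_N$ by semicontinuity, in the manner of Deift and Killip [24]. Let $U\to V_N$ in $L^2$. By Section 3, the Weyl functions converge at all sufficiently negative energies, and hence at all nonreal energies by Vitali's theorem. For $k$ in the first quadrant, $|r|\le1+2|k|/\operatorname{Re}k$. The boundary values of $r$ therefore converge weakly in $L^2$ on every compact subinterval of $(0,\infty)$, and the inequality survives the limit. Thus, *for every real square-integrable potential,*

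$$
\int_0^\infty k^2\left|\frac{w^{(N)}-w}{w^{(N)}-\bar w}\right|^2dk\le\frac\pi8\,\Delta_N(x)\longrightarrow0. \tag{22}
$$

## 9. Hydrogenic, Morse, and Other Potentials

The functions $f$ and $\bar f$ span all solutions at energy $k^2$. When the left end is open, both are physical. At a radial origin or a repulsive wall, the physical solution $\psi_{\rm reg}$ is real and satisfies $\psi_{\rm reg}/\chi\to0$ there, where $\chi$ is an independent real solution.

In the second case, write $f=c\chi+d\psi_{\rm reg}$. We have $c\ne0$, because $f$ and $\bar f$ are independent. So $\delta=-\lim\arg f$ exists modulo $\pi$ at the left end, and the energy-normalized eigenstate is

$$
\psi_k=\frac{\operatorname{Im}(e^{i\delta}f)}{\sqrt{\pi k}}=\frac{\sin(\theta+\delta)+o(1)}{\sqrt{\pi k}}\qquad(x\to\infty). \tag{23}
$$

The real single-shot superpotential of Ref. [8] is proportional to $-\psi_k'/\psi_k$.

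Equation (20) gives $f$ as close to the left end as we wish, with $x_0$ and $\kappa_*$ chosen accordingly. If $V$ is square integrable down to the origin, we simply take $x_0=0$. The phase shift $\delta=-\arg f(0)$ at every energy then follows from the one sequence of numbers $W_n(0)$.

For the hydrogenic atom with an added short-range term, $V=l(l+1)/x^2+\gamma/x+v$, we take $V_l=\gamma/x$ and

$$
\theta=kx-\frac{\gamma}{2k}\ln2kx+\frac{l(l+1)}{2kx}+\frac1{2k}\int_x^\infty v.
$$

The total phase shift, including the Coulomb phase, is $\delta+l\pi/2$. The Morse potential is short range at its open end, so Section 7 applies directly. Table 1 lists these and other cases.

| Potential | Treated in Ref. [8] | Result here |
|---|---|---|
| Free particle in one, two, and three dimensions | Yes | Eqs. (20) and (21) |
| Morse | Yes | Eqs. (20) and (21) |
| Hydrogenic | Yes | Eq. (20) |
| Yukawa, Woods–Saxon, Gaussian, and Lennard-Jones, for any $l$ | No | Eqs. (20) and (21) |
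| Any of these plus a tail $x^{-\alpha}$ with $\alpha>1/2$ | No | Eq. (20) |
| Any square-integrable tail, such as $\sin x/x$ | No | Eq. (22) |

**Table 1.** Continuum problems solved by the infinite chain.

## 10. Discussion and Conclusions

We have shown that the factorization method solves continuum problems without any assumption that the potential is solvable by special functions. The obstruction found by Freericks and Mathews arises when the factorization energies lie in the continuum. Below the spectrum there are no nodes to match, and the chain removes the potential link by link, with Eq. (11) accounting exactly for what is removed. The raising operators then turn a plane wave into the continuum state, as in Eq. (20). Within the range allowed by Eq. (5), the chains that do this for all potentials obeying Eq. (13) are precisely those with $\sum1/\kappa_n=\infty$.

The results have limits. The method needs an end at which the potential decays, so it covers five of the six problems of Ref. [8], but not the linear potential. For a general square-integrable potential we have proved only Eq. (22), and we have not determined whether mere integrability of $V_s$ can replace the first condition in Eq. (13). The superpotentials usually have no closed form, although for constant $\kappa_n$ they follow by quadratures from one decaying solution. We have made no numerical tests, and claim nothing about efficiency compared with direct integration.
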